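\documentclass[10pt, letterpaper, fleqn]{article}

\usepackage{palatino,url}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\y}{\lambda}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\bf A short proof of stability for statistics on squarefree polynomials in type B/C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Jim\'enez Rolland and Wilson. Their theorem says that polynomial statistics on monic squarefree polynomials over $\F_q$ with nonzero constant term converge as the degree grows, and that the limit is a convergent series whose coefficients are stable multiplicities in the cohomology of the type B/C hyperplane complements. The only theorem we quote is the Orlik--Solomon presentation of this cohomology. From it and from unique factorization in $\F_q[T]$, we express the multiplicities in each degree through Taylor polynomials of a rational function with no poles in the open unit disc. Stability, convergence and the value of the limit can then all be read off. We use no \'etale cohomology, representation stability, character formula or growth estimate.
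\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Hyperplane complements and squarefree polynomials}

For a field $K$ of characteristic other than $2$, set
$$\cM_n(K)=\{x\in K^n \mid x_i\neq 0 \text{ for all } i,\ \ x_i\neq \pm x_j \text{ for all } i\neq j\}.$$
The hyperoctahedral group $B_n$ acts on this set, and hence on the cohomology groups
$$A^d_n:=H^d(\cM_n(\C);\C).$$
Let $q$ be an odd prime power, and let $\cY_n(\F_q)$ be the set of monic squarefree $f\in\F_q[T]$ of degree $n$ with $f(0)\neq0$. Frobenius acts on the square roots of the zeroes of $f$ by a signed permutation, so every class function on $B_n$ can be evaluated at $f$. For instance, the class functions $X_r$ and $Y_r$ count positive and negative $r$--cycles. At $f$ they count the irreducible factors of degree $r$ whose roots are, respectively, squares and nonsquares in $\F_{q^r}$.

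Extending work of Church, Ellenberg, and Farb \cite{CEF} in type A, Jim\'enez Rolland and Wilson \cite{JW} related these statistics to the representations $A^d_n$. Their starting point is the following identity \cite[Theorem 4.1]{JW}.

\medskip
\noindent{\bf Theorem \ref{COUNTING} (Point counts from cohomology).} {\it For every odd prime power $q$, every $n\geq 0$ and every class function $\chi$ on $B_n$,
$$\sum_{f\in\cY_n(\F_q)}\chi(f)=\sum_{d=0}^n(-1)^dq^{n-d}\langle\chi,A^d_n\rangle_{B_n}.$$}

Their main theorem \cite[Theorem 4.9]{JW} passes to the limit in $n$. It is part (iii) of the next statement, and their convergence theorem \cite[Theorem 3.8]{JW} is contained in part (ii).

\medskip
\noindent{\bf Theorem \ref{MAIN} (Stability of polynomial statistics).} {\it Let $P\in\Q[X_1,Y_1,X_2,Y_2,\ldots]$.
\begin{enumerate}
\item[(i)] For each $d$, the number $\langle P,A^d_n\rangle_{B_n}$ has the same value $\beta_d(P)$ for all $n\geq d+\deg P+1$.
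\item[(ii)] The series $\sum_{d\geq0}\beta_d(P)(-u)^d$ converges absolutely for $|u|<1$, and its sum is a rational function of $u$.
\item[(iii)] For every odd prime power $q$,
$$\lim_{n\to\infty}q^{-n}\sum_{f\in\cY_n(\F_q)}P(f)=\sum_{d=0}^\infty\frac{\beta_d(P)}{(-q)^d}.$$
\end{enumerate}}

The purpose of this paper is to prove both theorems directly from the Orlik--Solomon presentation of $A_n^*$.

\subsection*{The method: an exact complex and a truncated series}

The proof has two steps. In Section \ref{SecCount} we attach to each point $x\in\overline{\F}_q^{\,n}$ the subalgebra of $A^*_n$ generated by the hyperplanes through $x$. This subalgebra is an exact complex unless $x$ lies on no hyperplane, so an alternating sum of traces on it detects whether $x$ is in the complement. Summing over the solutions of $\Fr(x)=wx$, for $w\in B_n$, gives Theorem \ref{COUNTING}.

In Section \ref{SecStab} we take $P$ to be the statistic that counts the divisors of $f$ of a fixed factorization type, of degree $k$. Such statistics span all the others. Put $\Phi_n(u)=\sum_d\langle P,A^d_n\rangle_{B_n}(-u)^d$. Counting the squarefree multiples of a single divisor gives
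$$\Phi_n(u)=\Phi_k(u)\big(C_{n-k}(u)-u\,C_{n-k-2}(u)\big),$$
where the $C_m$ are the Taylor polynomials of $1/D$, and $D$ is a product of factors $1+u^r$. These Taylor polynomials converge to $1/D$ both coefficient by coefficient and at $u=1/q$. That is the content of Theorem \ref{MAIN}.

\subsubsection*{Sample computations}

The formula holds for every $n$, so it also gives the unstable multiplicities. In Section \ref{SecEx} we use it to recover Brieskorn's Betti numbers of $\cM_n(\C)/B_n$, and to compute $\langle X_1\pm Y_1,A^d_n\rangle_{B_n}$ for all $n$ and $d$. In \cite{JW} the stable values of the latter come from a case analysis of Douglass's decomposition \cite{Do} of $A^d_n$.

\subsection*{Related work}

\subsubsection*{The proofs of Jim\'enez Rolland--Wilson and Casto}

In \cite{JW}, Theorem \ref{COUNTING} is deduced from the Grothendieck--Lefschetz trace formula and from theorems of Lehrer \cite{Le92} and Kim \cite{Kim} on the $\ell$-adic cohomology of arrangements. Matei \cite{Ma} obtained it independently. The passage to the limit in \cite{JW} takes two further ingredients. The theory of $\mathrm{FI}_{\mathcal W}$--modules shows that the multiplicities stabilize. A spanning set of decorated forests, together with Otter's asymptotic count of trees, bounds them uniformly in $n$.

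Casto \cite{Ca} proves a more general theorem, on orbit configuration spaces. His proof has the same three parts, with spectral sequences supplying the uniform bound. We need no uniform bound, and we obtain stabilization as a conclusion.

\subsubsection*{Work of Chen and Hyde}

The closest antecedent of our second step is Chen's work in type A \cite{Ch1}, which builds on Fulman \cite{Fu} and on \cite[Section 4.3]{CEF}. The idea of letting $q$ vary, and reading stability and rationality of the multiplicities off a point count, is taken from \cite{Ch1}. Proposition \ref{TRUNC} is a type B/C counterpart, one $n$ at a time, of \cite[Theorem 1(I)]{Ch1}, and our stable range matches \cite[Corollary 7]{Ch1}. Both \cite{JW} and \cite{Ca} suggest that such an extension should be possible. Evaluating character polynomials through divisibility is also the viewpoint of \cite{Ch2}.

Chen uses the \'etale trace formula. Hyde \cite{Hy} avoids it in type A by quoting a product formula for the characters of the cohomology. In type B/C that route would rest on the character computations of Lehrer \cite{Le87} or Douglass \cite{Do}; see \cite[Section 8]{PS} for a recent treatment.

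Our proof needs neither the trace formula nor these characters. The counting is also lighter than in \cite{Ch1}. We never count irreducible polynomials, and one identity in one variable replaces the differentiation of a multivariable Euler product.

\subsubsection*{Other related work}

Identity (\ref{TWISTED}) in our first step is known; see Lehrer \cite{Le92} and Fleischmann--Janiszczak \cite{FJ}. Counting twisted Frobenius fixed points flat by flat is likewise an established idea, which for $w=1$ is the finite field method \cite{At}. The count is usually organized by the M\"obius function of the $w$--stable flats, which Orlik and Solomon \cite{OS} relate to traces on cohomology. We bypass the M\"obius function by using the traces themselves as inclusion--exclusion weights. Related identities in equivariant incidence algebras appear in \cite[Section 2]{PS}. Lemma \ref{OSLEMMA} is standard \cite{Br, OS, OT}, and we prove it for completeness.

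\section{Foundations: character polynomials and the Orlik--Solomon algebra}

From now on $q$ is an odd prime power, $K=\overline{\F}_q$, and $\Fr\colon K^n\to K^n$ raises each coordinate to the power $q$. We allow $n=0$, in which case $B_0$ is trivial, $\cM_0$ is a point, and $\cY_0(\F_q)=\{1\}$.

\subsection{Character polynomials as statistics}

\begin{defn}{\bf (Types; character polynomials).}
We view $B_n$ as the group of $n\times n$ signed permutation matrices. A cycle of the permutation underlying $w\in B_n$ is \emph{positive} or \emph{negative} according to the product of the matrix entries along it. Let $X_r(w)$ and $Y_r(w)$ be the numbers of positive and negative $r$--cycles. The sequence $(X_r(w),Y_r(w))_{r\geq 1}$ is the \emph{type} of $w$. A \emph{character polynomial} is an element of $\Q[X_1,Y_1,X_2,Y_2,\ldots]$, where $X_r$ and $Y_r$ have degree $r$. It defines a class function on every $B_n$.
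\end{defn}

The representation $A^d_n$ is defined over $\Q$, so for a class function $\chi$ we have
$$\langle\chi,A^d_n\rangle_{B_n}=\frac1{|B_n|}\sum_{w\in B_n}\chi(w)\tr(w\mid A^d_n).$$

\begin{defn}{\bf (Evaluating a class function at a polynomial).}\label{EVAL}
The map
$$\pi(x)=(T-x_1^2)\cdots(T-x_n^2)$$
sends $\cM_n(K)$ onto the set of monic squarefree polynomials of degree $n$ in $K[T]$ with nonzero constant term. Each fibre is a free $B_n$--orbit. The polynomial $f=\pi(x)$ lies in $\cY_n(\F_q)$ exactly when $\pi(\Fr x)=\pi(x)$, that is, when $\Fr x=wx$ for some $w\in B_n$. This $w$ is unique, and another choice of $x$ in the fibre conjugates it. We set $\chi(f):=\chi(w)$ for a class function $\chi$, and we call the type of $w$ the \emph{type} of $f$.
\end{defn}

The cycles of $w$ correspond to the Frobenius orbits on the roots $x_i^2$, and so to the irreducible factors of $f$. An $r$--cycle through $i$ is positive exactly when $x_i^{q^r}=x_i$, that is, when $x_i^2$ is a square in $\F_{q^r}$. This is the description of $X_r(f)$ and $Y_r(f)$ given in the introduction.

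\begin{defn}{\bf (The divisor-counting basis).}\label{BASIS}
For a finitely supported sequence $\y=(a_r,b_r)_{r\geq1}$ of pairs of nonnegative integers, put
$$|\y|=\sum_r r(a_r+b_r),\qquad\qquad P_\y=\prod_r\binom{X_r}{a_r}\binom{Y_r}{b_r}.$$
The $P_\y$ with $|\y|\leq k$ form a basis for the character polynomials of degree at most $k$. A monic divisor of a squarefree polynomial is a choice of some of its irreducible factors. Hence, for $f\in\cY_n(\F_q)$,
$$P_\y(f)=\#\{g\in\cY_{|\y|}(\F_q) \;:\; g\text{ has type $\y$ and divides } f\}.$$
\end{defn}

\subsection{The Orlik--Solomon algebra}

Fix $n$ and write $A=\bigoplus_d A^d_n$. Let $\cH$ be the set of hyperplanes $z_i=0$ and $z_i=\pm z_j$ $(i\neq j)$ in $\C^n$. A \emph{flat} is the intersection $\bigcap S$ of a subset $S\subseteq\cH$, where $\bigcap\varnothing=\C^n$. The set $S$ is \emph{dependent} if $\codim\bigcap S<|S|$.

Let $E$ be the exterior algebra over $\C$ on degree--one generators $e_H$, $H\in\cH$. Write $e_S$ for the product of the $e_H$ with $H\in S$, taken in some fixed order. Let $\partial$ be the graded derivation of $E$ with $\partial e_H=1$ for all $H$. It satisfies $\partial^2=0$ and
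\begin{equation}\label{HOMOTOPY}
\partial(e_Ha)+e_H\,\partial a=a\qquad\text{for all } a\in E,\ H\in\cH.
\end{equation}

\begin{thm}{\bf (Orlik--Solomon \cite[Theorem 5.2]{OS}).}\label{OSTHM}
Let $I\subseteq E$ be the ideal generated by the elements $\partial e_S$ with $S$ dependent, and let $\ell_H$ be a linear form with kernel $H$. Sending $e_H$ to the class of $\frac{1}{2\pi i}\,d\ell_H/\ell_H$ defines an isomorphism of graded algebras $E/I\cong A$.
\end{thm}

Rescaling $\ell_H$ does not change $d\ell_H/\ell_H$, so $B_n$ acts on $A$ by $w\cdot e_H=e_{wH}$. For a flat $L$, let $E_L$ be the span of the $e_S$ with $\bigcap S=L$, and let $A_L$ be its image in $A$. Then $wA_L=A_{wL}$. For $Z\subseteq\cH$, let $A(Z)\subseteq A$ be the unital subalgebra generated by the $e_H$ with $H\in Z$.

\begin{lem}{\bf (Decomposition by flats; exactness).}\label{OSLEMMA}
\begin{enumerate}
\item[(a)] $A^d_n=\bigoplus_{\codim L=d}A_L$.
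\item[(b)] If $w\in B_n$ preserves $Z\subseteq\cH$, then $\sum_d(-1)^d\tr(w\mid A(Z)^d)$ is $1$ if $Z=\varnothing$, and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $S$ be dependent and $H\in S$. Since $e_He_S=0$, Equation (\ref{HOMOTOPY}) gives $e_S=e_H\partial e_S\in I$. So $A_L$ is spanned by products over independent sets, and it lies in degree $\codim L$.

It remains to see that the sum is direct. Still with $S$ dependent, consider a term $\pm e_{S\setminus H}$ of $\partial e_S$. If $\bigcap(S\setminus H)\neq\bigcap S$, then removing $H$ has lowered the codimension, so $S\setminus H$ is dependent and the term lies in $I$. The remaining terms therefore sum to an element of $I\cap E_{\bigcap S}$. Thus $I$ is generated by elements that each lie in a single $E_L$. As $E=\bigoplus_L E_L$ and $E_LE_{L'}\subseteq E_{L\cap L'}$, we get $I=\bigoplus_L(I\cap E_L)$.

(b) We have $A(\varnothing)=\C$, in degree $0$. Since $\partial^2=0$, the derivation $\partial$ preserves $I$. It therefore makes $A(Z)$ a complex, on which $w$ acts by chain maps. If $Z$ contains a hyperplane $H$, this complex is exact by (\ref{HOMOTOPY}), so the alternating sum of traces is zero.
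\end{proof}

\section{Point counts on the hyperplane complement}\label{SecCount}

In this section we prove the identity that links $\cY_n(\F_q)$ to the complex cohomology.

\begin{thm}{\bf (Point counts from cohomology).}\label{COUNTING}
For every odd prime power $q$, every $n\geq0$ and every class function $\chi$ on $B_n$,
$$\sum_{f\in\cY_n(\F_q)}\chi(f)=\sum_{d=0}^n(-1)^dq^{n-d}\langle\chi,A^d_n\rangle_{B_n}.$$
\end{thm}

Before the proof we describe the flats over $K$. Solve the equations of a set $S\subseteq\cH$ by substitution. Some coordinates are forced to vanish, including any that are forced to equal their own negatives. The rest fall into blocks, and within a block the coordinates agree up to prescribed signs. So the solution space has a basis $v_1,\ldots,v_m\in\{0,\pm1\}^n$ with disjoint supports, and the same basis works over every field of characteristic other than $2$.

Up to order and sign, the $v_j$ depend only on the flat $L=\bigcap S$: they are its $\{0,\pm1\}$--vectors of minimal nonempty support. Let $L(K)$ be their span in $K^n$. For $x\in K^n$, let $Z_x\subseteq\cH$ be the set of hyperplanes whose equations hold at $x$. Then for every $S$ with $\bigcap S=L$,
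\begin{equation}\label{INCIDENCE}
x\in L(K)\iff S\subseteq Z_x.
\end{equation}
For $w\in B_n$, put $\Fix(w)=\{x\in K^n\mid \Fr x=wx\}$.

\begin{lem}{\bf (Twisted points on a flat).}\label{FLAT}
If $L$ is a flat with $wL=L$, then $|\Fix(w)\cap L(K)|=q^{\dim L}$. In particular $\Fix(w)$ is finite.
\end{lem}

\begin{proof}
The element $w$ permutes the $v_j$ up to sign, and $\Fr(\sum c_jv_j)=\sum c_j^qv_j$. Along an $r$--cycle of this permutation, the condition $\Fr x=wx$ reads $c_j=\pm c_{j+1}^q$, with prescribed signs and with indices modulo $r$. One coefficient $c$ thus determines the others in its cycle, and it is subject only to an equation $c^{q^r}=\varepsilon c$ with a fixed sign $\varepsilon$. This equation is separable, so it has $q^r$ solutions. The cycle lengths add up to $\dim L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COUNTING}]
Let $w\in B_n$ and $x\in\Fix(w)$. Then $w$ preserves $Z_x$, because $wZ_x=Z_{wx}=Z_{\Fr x}=Z_x$. By (\ref{INCIDENCE}) and Lemma \ref{OSLEMMA}(a), the algebra $A(Z_x)$ is the direct sum of the $A_L$ with $x\in L(K)$. The element $w$ permutes these summands, and only those with $wL=L$ contribute to its trace. So Lemma \ref{OSLEMMA}(b) says that
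$$\sum_{\substack{L:\ wL=L\\ x\in L(K)}}(-1)^{\codim L}\tr(w\mid A_L)=\begin{cases}1&\text{if }x\in\cM_n(K),\\0&\text{otherwise.}\end{cases}$$
Sum this over $x\in\Fix(w)$. By Lemma \ref{FLAT}, and then Lemma \ref{OSLEMMA}(a) again,
\begin{equation}\label{TWISTED}
\begin{aligned}
|\Fix(w)\cap\cM_n(K)|&=\sum_{L:\ wL=L}(-1)^{\codim L}q^{\dim L}\tr(w\mid A_L)\\
&=\sum_{d=0}^n(-1)^dq^{n-d}\tr(w\mid A^d_n).
\end{aligned}
\end{equation}
Now multiply by $\chi(w)/|B_n|$ and sum over $w$. By Definition \ref{EVAL}, the pairs $(w,x)$ with $x\in\Fix(w)\cap\cM_n(K)$ map onto $\cY_n(\F_q)$ by $f=\pi(x)$. Each $f$ comes from exactly $|B_n|$ pairs, and $\chi(w)=\chi(f)$ for all of them. So the left side becomes $\sum_f\chi(f)$, and the right side becomes the stated sum of inner products.
\end{proof}

\section{Stability for statistics on squarefree polynomials}\label{SecStab}

\subsection{The limit formula}

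We can now prove the main theorem.

\begin{thm}{\bf (Stability of polynomial statistics).}\label{MAIN}
Let $P\in\Q[X_1,Y_1,X_2,Y_2,\ldots]$.
\begin{enumerate}
\item[(i)] For each $d$, the number $\langle P,A^d_n\rangle_{B_n}$ has the same value $\beta_d(P)$ for all $n\geq d+\deg P+1$.
\item[(ii)] The series $\sum_{d\geq0}\beta_d(P)(-u)^d$ converges absolutely for $|u|<1$, and its sum is a rational function of $u$.
\item[(iii)] For every odd prime power $q$,
$$\lim_{n\to\infty}q^{-n}\sum_{f\in\cY_n(\F_q)}P(f)=\sum_{d=0}^\infty\frac{\beta_d(P)}{(-q)^d}.$$
\end{enumerate}
\end{thm}

\begin{cor}{\bf (Limits of expected values).}\label{EXPECT}
As $n\to\infty$, the average of $P$ over $\cY_n(\F_q)$ tends to
$$\frac{q+1}{q-1}\,\sum_{d=0}^\infty\frac{\beta_d(P)}{(-q)^d}.$$
\end{cor}

\begin{proof}
Divide the limit in (iii) by the limit of $q^{-n}|\cY_n(\F_q)|$, which is $(q-1)/(q+1)$ by Example \ref{EXONE} below.
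\end{proof}

The theorem follows from one polynomial identity. Fix a type $\y=(a_r,b_r)_{r\geq 1}$, let $k=|\y|$, and define polynomials
$$\Phi_n(u)=\sum_{d=0}^n\langle P_\y,A^d_n\rangle_{B_n}(-u)^d,\qquad\qquad D(u)=(1+u)\prod_r(1+u^r)^{a_r+b_r}.$$
Let $C_m(u)$ be the sum of the terms of degree at most $m$ in the Taylor series of $1/D(u)$ at $0$, so that $C_m=0$ for $m<0$. None of these polynomials depends on $q$. Theorem \ref{COUNTING} says that
\begin{equation}\label{VALUE}
\Phi_n(1/q)=q^{-n}\sum_{f\in\cY_n(\F_q)}P_\y(f).
\end{equation}

\begin{prop}{\bf (The truncation formula).}\label{TRUNC}
For all $n\geq k$,
$$\Phi_n(u)=\Phi_k(u)\big(C_{n-k}(u)-u\,C_{n-k-2}(u)\big).$$
\end{prop}

\begin{proof}
Both sides are polynomials, so it is enough to compare them at $u=1/q$ for every odd prime power $q$. By (\ref{VALUE}) and Definition \ref{BASIS}, the number $q^n\Phi_n(1/q)$ counts the pairs $(g,f)$ in which $g\in\cY_k(\F_q)$ has type $\y$ and divides $f\in\cY_n(\F_q)$. The case $n=k$ shows that there are $q^k\Phi_k(1/q)$ choices of $g$.

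Fix one such $g$. Let $s_m$ be the number of monic squarefree $h\in\F_q[T]$ of degree $m$ that are coprime to $Tg$. There are then $s_{n-k}$ choices of $f=gh$.

Every monic polynomial is uniquely the square of a monic polynomial times a monic squarefree one. Since $Tg$ is squarefree, every monic polynomial is therefore uniquely a product $c^2\delta h$, with $c$ monic, $\delta$ a monic divisor of $Tg$, and $h$ as above. Counted by degree, the monic divisors of $Tg$ have generating function $D(t)$. Hence
$$\frac1{1-qt}=\frac1{1-qt^2}\cdot D(t)\cdot\sum_{m\geq0}s_mt^m .$$
The coefficient of $t^m$ in $1/\big((1-qt)D(t)\big)$ is $q^mC_m(1/q)$. Multiplying by $1-qt^2$, we find
$$s_m=q^m\big(C_m(1/q)-q^{-1}C_{m-2}(1/q)\big).$$
This is the same for every $g$ of type $\y$. So $q^n\Phi_n(1/q)=q^k\Phi_k(1/q)\,s_{n-k}$, which is the required identity at $u=1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
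By linearity and Definition \ref{BASIS}, we may assume that $P=P_\y$, of degree $k$. Put
\begin{equation}\label{RATIONAL}
R(u)=\frac{(1-u)\,\Phi_k(u)}{D(u)}.
\end{equation}
As power series, $C_m\equiv1/D$ modulo $u^{m+1}$ for all $m\geq-1$. So Proposition \ref{TRUNC} gives $\Phi_n\equiv R$ modulo $u^{n-k}$ for $n>k$. This proves (i), and it shows that $\sum_d\beta_d(P)(-u)^d$ is the Taylor series of $R$.

All zeroes of $D$ lie on the unit circle. Hence the Taylor series of $R$ and of $1/D$ converge absolutely, to these functions, for $|u|<1$. The statement for $R$ is (ii). The statement for $1/D$ gives $C_m(1/q)\to1/D(1/q)$, so $\Phi_n(1/q)\to R(1/q)$ by Proposition \ref{TRUNC}. By (\ref{VALUE}), this is (iii).
\end{proof}

\begin{rem}{\bf (Stable range and growth).}
The proof in \cite{JW} uses the stable range $n\geq 2d+\deg P$. The range $n\geq d+\deg P+1$ in (i) cannot be lowered in general, by Example \ref{EXLINEAR}. The poles of (\ref{RATIONAL}) lie at roots of unity and have multiplicity at most $k+1$. So for large $d$, the number $\beta_d(P)$ is a quasipolynomial in $d$ of degree at most $\deg P$. For the stable multiplicities, this refines Casto's polynomial bound \cite{Ca}.
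\end{rem}

\begin{rem}{\bf (Type A).}
The same argument proves \cite[Theorem 1]{CEF}, for every prime power $q$. Replace $B_n$ by $S_n$, keep only the hyperplanes $z_i=z_j$, and take $\pi(x)=\prod_i(T-x_i)$. In Proposition \ref{TRUNC} the polynomial $Tg$ becomes $g$, so $D$ loses its first factor $1+u$.
\end{rem}

\subsection{Examples}\label{SecEx}

We close by recovering the computations of \cite[Section 4.4]{JW}. Write $v=-u$, so that $\langle P_\y,A^d_n\rangle_{B_n}$ is the coefficient of $v^d$ in $\Phi_n$.

\begin{example}{\bf (The size of $\cY_n(\F_q)$).}\label{EXONE}
For $P=1$ we have $k=0$, $\Phi_0=1$ and $D=1-v$. For $n\geq1$, Proposition \ref{TRUNC} gives
$$\Phi_n=1+2\sum_{d=1}^{n-1}v^d+v^n.$$
The coefficients are the Betti numbers of $\cM_n(\C)/B_n$ found by Brieskorn \cite{Br}. At $v=-1/q$ we obtain $q^{-n}|\cY_n(\F_q)|$, which tends to $(q-1)/(q+1)$.
\end{example}

\begin{example}{\bf (Linear factors).}\label{EXLINEAR}
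For both $P=X_1$ and $P=Y_1$ we have $k=1$, $\Phi_1=(1+v)/2$ and $D=(1-v)^2$. So in both cases, for $n\geq 1$,
$$\Phi_n=\frac{1+v}{2}\Big(\sum_{j=0}^{n-2}(2j+1)v^j+nv^{n-1}\Big).$$
It follows that $\langle X_1-Y_1,A^d_n\rangle_{B_n}=0$ for all $d$, and that $\langle X_1+Y_1,A^0_n\rangle_{B_n}=1$. For $d\geq1$,
$$\langle X_1+Y_1,A^d_n\rangle_{B_n}=\begin{cases}0&\text{if }n<d,\\ d&\text{if }n=d,\\3d&\text{if }n=d+1,\\4d&\text{if }n\geq d+2.\end{cases}$$
By Corollary \ref{EXPECT} and (\ref{RATIONAL}), the expected number of roots of $f$ that are squares in $\F_q$ tends to $\frac{q-1}{2(q+1)}$. The expected number of roots that are nonsquares in $\F_q$ has the same limit.
\end{example}

\end{document}
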